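# Magnetic transitions of the baryon decuplet beyond linear SU(3) breaking: an exact solution and sum rules for the U-spin forbidden decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the collective Hamiltonian of the chiral quark-soliton model, completed by one potential term of order $m_s^2$, is the sum of a factorizable operator and a remainder proportional to $M_\Sigma-M_\Lambda$. The octet and decuplet eigenstates of the factorizable part are found exactly for any strength of SU(3) breaking. This gives all decuplet–octet transition magnetic moments in closed form. It also gives sum rules that survive $m_s$ corrections of any order to the spin-independent part of the magnetic operator. One sum rule fixes a weighted mean of the forbidden moments $\mu_{\Sigma^-\Sigma^{*-}}$ and $\mu_{\Xi^-\Xi^{*-}}$ from octet data. With the remainder included to first order, this mean is $-0.40\,\mu_N$ and changes by about $1\%$ for $\Sigma_{\pi N}=29$–$75$ MeV. In the model, the two forbidden widths therefore add up to at least about 7 keV.

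## I. Introduction

The decays $\Sigma^{*-}\to\Sigma^-\gamma$ and $\Xi^{*-}\to\Xi^-\gamma$ are forbidden by U-spin [1], so their amplitudes measure SU(3) breaking directly. SELEX has bounded the first [2], and CLAS has measured two allowed $\Sigma^*$ decays [3]. Experimental prospects are reviewed in Ref. [4].

Kim, Polyakov, Praszałowicz, Yang and Goeke [5] computed the transition moments in the chiral quark-soliton model ($\chi$QSM) to first order in $m_s$. They fitted the constants of the collective operators to data, following Refs. [6–8]. For both forbidden moments they listed $-0.44$ to $-0.59\,\mu_N$ as the pion-nucleon sigma term $\Sigma_{\pi N}$ runs from 50 to 70 MeV.

Later $\chi$QSM studies of exotic [9] and nonexotic [10] transitions are also linear in $m_s$. In the Skyrme model, higher orders have been included by the numerical diagonalization of Yabu and Ando [11], for specific Lagrangians [12]. The $1/N_c$ expansion gives relations among the moments, some for arbitrary $m_s$, by dropping operators of higher order in $1/N_c$ [13]. To our knowledge, no closed-form solution at $N_c=3$ and finite symmetry breaking has been given.

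In the present work we construct one. We use two known ideas: the rotational wave functions are polynomials of quark-model form [14], and the zero modes of a first-order operator can be deformed by an exponential factor [15]. The new observation is that this deformation generates precisely the three symmetry-breaking operators of the $\chi$QSM. It absorbs all of their dependence on $\Sigma_{\pi N}$, which can therefore be summed to all orders.

The solution covers the octet and the decuplet. It does not cover the antidecuplet, and we do not revise the exotic amplitudes of Refs. [5, 9].

## II. General formalism

The collective Hamiltonian and magnetic operator are [5, 8]

$$H=M_{\rm sol}+\frac{J(J+1)}{2I_1}+\frac{J_pJ_p}{2I_2}+\alpha D_{88}+\beta Y+\frac{\gamma}{\sqrt3}D_{8i}J_i ,\tag{1}$$

$$\begin{aligned}\hat\mu={}&w_1D_{Q3}+w_2\,d_{pq3}D_{Qp}J_q+\frac{w_3}{\sqrt3}D_{Q8}J_3+\frac{w_4}{\sqrt3}d_{pq3}D_{Qp}D_{8q}\\&+(w_5+w_6)D_{Q3}D_{88}+(w_5-w_6)D_{Q8}D_{83}.\end{aligned}\tag{2}$$

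Here $p,q=4,\dots,7$ and $D_{Qa}=\frac12(D_{3a}+D_{8a}/\sqrt3)$. The wave functions have right hypercharge $Y'=1$.

We write the row of flavor $a=u,d,s$ of the SU(3) rotation matrix as $(\xi_{a\uparrow},\xi_{a\downarrow},z_a)$. The spin doublet $\xi_a$ has $Y'=1/3$, and the spin singlet $z_a$ has $Y'=-2/3$. Define

$$y_a=|z_a|^2,\qquad x_a=1-y_a,\qquad \mathbf n_a=\xi_a^T\boldsymbol\sigma\,\xi_a^*,\qquad q^a_i=\xi_{ai}z_a^* .$$

We abbreviate $y=y_s$ and $x=x_s$, and write $n_a$ for the third component of $\mathbf n_a$. Unitarity and unit determinant give

$$(ab)\equiv\xi_a^\dagger\xi_b=\delta_{ab}-z_a^*z_b,\qquad [ab]\equiv\xi_{a\uparrow}\xi_{b\downarrow}-\xi_{a\downarrow}\xi_{b\uparrow}=\epsilon_{abc}z_c^*,\tag{3}$$

as well as $\sum_ay_a=1$ and $\sum_a\mathbf n_a=0$. The Wigner functions become

$$D_{88}=\frac{3y-1}{2},\quad D_{83}=\frac{\sqrt3}{2}n_s,\quad D_{Q8}=\frac{1-3y_u}{2\sqrt3},\quad D_{Q3}=-\frac{n_u}{2}.\tag{4}$$

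The four generators $J_p$ combine into two derivations $A_i$ ($i=\uparrow,\downarrow$) and their adjoints. Their only nonzero actions on the matrix entries are

$$A_iz_a=\xi_{ai},\quad A_i\xi^*_{aj}=-\delta_{ij}z_a^*,\quad A_i^\dagger\xi_{aj}=\delta_{ij}z_a,\quad A_i^\dagger z_a^*=-\xi_{ai}^*.\tag{5}$$

For $Y'=1$ they satisfy

$$J_pJ_p=\sum_iA_i^\dagger A_i+\frac32,\qquad \sum_i\big(q_i^sA_i^\dagger+q_i^{s*}A_i\big)=D_{88}-Y-\mathbf n_s\!\cdot\!\mathbf J.\tag{6}$$

The first identity follows from $J_pJ_p=\frac12\sum_i\{A_i,A_i^\dagger\}$ and $\sum_i[A_i,A_i^\dagger]=3Y'$. The second is the relation $T_8=-D_{8a}J_a$ between left and right generators. With $D_{88}$ replaced by $D_{88}Y'$, it can be verified on $\xi_{aj}$ and $z_a$ from Eqs. (3) and (5).

A spin multiplet annihilated by both $A_i$ contains a highest-weight vector of the right SU(3). For a representation $(p,q)$ this requires $(p+2q)/3=Y'=1$. The zero modes $\psi_B$ of the $A_i$ are thus exactly the octet and the decuplet.

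Now take any smooth real function $W(y)$. Since $A_iy=q_i^s$, the deformed operators are

$$\mathcal A_i=e^{W}A_ie^{-W}=A_i-W'q_i^s .$$

Equation (5) gives $A_i^\dagger y=-q_i^{s*}$ and $\sum_i(A_i^\dagger q_i^s)=2D_{88}$, while $\sum_i|q_i^s|^2=xy$. Multiplying out and using Eq. (6), we obtain

$$\sum_i\mathcal A_i^\dagger\mathcal A_i=\sum_iA_i^\dagger A_i-W'\big(3D_{88}-Y-\mathbf n_s\!\cdot\!\mathbf J\big)+(W''+W'^2)\,xy.\tag{7}$$

The left side is nonnegative, and its kernel consists of the functions $e^W\psi_B$. The factor $e^W$ carries no quantum numbers. Hence

$$H_W=M_{\rm sol}+\frac{J(J+1)}{2I_1}+\frac{\sum_i\mathcal A_i^\dagger\mathcal A_i+3/2}{2I_2}+\beta'Y$$

has, in each octet and decuplet channel, the **exact ground state**

$$\Psi_B=e^{W(y)}\psi_B .\tag{8}$$

For $W=\kappa y/2$, the terms of Eq. (7) linear in $\kappa$ are the operators of Eq. (1). Comparing coefficients gives the operator identity

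$$H+\frac{\kappa^2}{8I_2}\,xy=H_W+H_\delta,\qquad H_\delta=-\frac{\delta M}{2}\big(D_{88}+3\,\mathbf n_s\!\cdot\!\mathbf J\big),\tag{9}$$

$$\kappa=\frac{I_2}{5}(\gamma-6\alpha),\qquad \beta'=\beta-\frac{\kappa}{4I_2},\qquad \delta M=-\frac{2\alpha+3\gamma}{10}.$$

The added potential is proportional to $D_{8p}D_{8p}=3xy$ and is of order $m_s^2$, an order that Eq. (1) leaves unspecified. The coefficient $\delta M$ is the first-order value of $M_\Sigma-M_\Lambda$. For the parameters of Ref. [5] it is 75.5 MeV, independently of $\Sigma_{\pi N}$.

The magnetic operator also simplifies. With $\sigma_{\uparrow,\downarrow}=\pm1$,

$$d_{pq3}D_{Qp}J_q=\tfrac14\sum_i\sigma_i\big(q_i^uA_i^\dagger+q_i^{u*}A_i\big),$$

$$\tfrac1{\sqrt3}d_{pq3}D_{Qp}D_{8q}=\tfrac14\sum_i\sigma_i\big(q_i^uq_i^{s*}+{\rm c.c.}\big)=-\tfrac14(x_un_s+x_sn_u).$$

In the first line we use $q_i^uA_i^\dagger=A_i^\dagger q_i^u+|\xi_{ui}|^2-y_u$ and let $A_i^\dagger$ act on the bra. Since $A_i\Psi_B=W'q_i^s\Psi_B$, between any two states (8) the $w_2$ term is exactly equivalent to

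$$w_1\to X\equiv w_1-\tfrac12w_2,\qquad w_4\to\tilde w_4=w_4+W'w_2 .\tag{10}$$

We may therefore write $\hat\mu=V+g(1-3y_u)J_3$, with $g=w_3/6$ and

$$V=\sum_aF_an_a=f_0(y)\,n_s+f_1(y)(n_u-n_d)+f_2(y)(y_d-y_u)\,n_s .\tag{11}$$

For the operator (2),

$$\begin{gathered}f_1=-\frac X4-\frac{\tilde w_4x+(w_5+w_6)(2-3x)}{8},\qquad f_2=\frac{3(w_5-w_6)-\tilde w_4}{8},\\ f_0=-f_1+(2-x)f_2-\frac{w_5-w_6}{2}.\end{gathered}\tag{12}$$

Corrections of any order in $m_s$ that contain no generators $J_a$ only change the three functions in Eq. (11). To see this, note that such a term is linear in the charge matrix, hence in $1,y_u,\mathbf n_u,q^u,q^{u*}$, and otherwise depends only on the $s$ row. Conservation of $Y'$ pairs $q^u$ with $q^{s*}$, and time reversal excludes $\mathbf n_u\times\mathbf n_s$. By Eq. (3), the remaining vectors are $\mathbf n_u$, $\mathbf n_s$ and $y_u\mathbf n_s$, multiplied by functions of $y$. We keep $W,f_0,f_1,f_2$ arbitrary unless stated otherwise.

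## III. Transition magnetic moments

### A. General formalism

All matrix elements are taken at $J_3=1/2$. The decuplet functions $\chi_{abc}$ are the $J_3=1/2$ partners of $\xi_{a\uparrow}\xi_{b\uparrow}\xi_{c\uparrow}$. Averaging over spin rotations gives

$$\begin{gathered}\overline{\xi^*_{e\uparrow}\xi_{f\uparrow}}=\frac{(ef)}2,\qquad \overline{\xi^*_{e\uparrow}n_h\xi_{f\uparrow}}=\frac{2(eh)(hf)-x_h(ef)}{6},\\ \overline{\xi^*_{e\uparrow}n_h\chi_{abc}}=\frac1{12\sqrt3}\sum_{{\rm perm}(a,b,c)}(ea)(hb)[hc].\end{gathered}\tag{13}$$

In addition, $\overline{|\chi_{abc}|^2}$ is $1/24$ of the permanent of the Gram matrix of $\xi_a,\xi_b,\xi_c$. Each expression is the unique SU(2) invariant with the required spins. The constants follow by taking equal spinors, for which $p=|\xi_\uparrow|^2/|\xi|^2$ is uniform on $[0,1]$. In the last formula of Eq. (13), for example, $e=h=a=b$ leads to $\int_0^1p(3p-2)(2p-1)\,dp=1/6$.

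By Eq. (3), the averaged integrands depend only on $(y_u,y_d,y_s)$, which the Haar measure distributes uniformly on the simplex. Setting $y_u=xr$ and $y_d=x(1-r)$, we define

$$\langle F\rangle=2\int_0^1dy\;x\,e^{2W(y)}\int_0^1dr\,F .\tag{14}$$

Consider one of the six baryons with flavor content $aac$, and let $b$ be the absent flavor. Its octet and decuplet functions are $\xi_{a\uparrow}[ac]$ and $\chi_{aac}$. Their squared norms are $N_B/2$ and $N_{B^*}/12$, where

$$N_B=\langle x_ay_b\rangle,\qquad N_{B^*}=\langle x_a(y_b+3y_ay_c)\rangle .$$

The term of $\hat\mu$ containing $J_3$ cannot change the spin, so it enters only the octet moments. We subtract it there and define

$$m_B=N_B\mu_B-g\,j_B,\qquad j_B=\tfrac12\langle x_ay_b(1-3y_u)\rangle,$$

$$t_B=\eta_BZ_B\,\mu_{BB^*},\qquad Z_B=\sqrt{N_BN_{B^*}/2}.$$

The signs $\eta_B=-1$ for $p,\Xi^0,\Xi^-$ and $\eta_B=+1$ for $n,\Sigma^\pm$ match the phases of Ref. [5].

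For $V=n_a$, Eq. (13) gives $m_B=t_B=\frac13\langle y_bx_a^2\rangle$. For $V=n_c$, using $x_ax_c=y_b+y_ay_c$, it gives

$$m_B=\tfrac13\langle y_b(y_ay_c-y_b)\rangle,\qquad t_B=-\tfrac13\langle y_b(y_b+2y_ay_c)\rangle .$$

The case $V=n_b$ follows from $\sum_an_a=0$. The functions $F_a$ simply multiply these integrands, so

$$d_B\equiv t_B-m_B=\big\langle y_uy_dy_s\,(F_b-F_c)\big\rangle .\tag{15}$$

The weight in Eq. (15) is the same for all six baryons. Together with isospin symmetry, this gives **five exact sum rules**:

$$\begin{gathered}d_p+d_{\Sigma^+}=0,\qquad d_n+d_{\Sigma^-}=0,\qquad d_{\Xi^0}+d_{\Xi^-}=0,\\ d_p+d_{\Sigma^-}+d_{\Xi^0}=0,\qquad t_p+t_n=0.\end{gathered}\tag{16}$$

They imply $2d_{\Sigma^-}-d_{\Xi^-}=-(d_p+d_n)=m_p+m_n$. No allowed transition appears in this combination, which reads

$$\boxed{\;\bar\mu\equiv\theta\,\mu_{\Sigma^-\Sigma^{*-}}+(1-\theta)\,\mu_{\Xi^-\Xi^{*-}}=\frac{m_p+m_n+2m_{\Sigma^-}-m_{\Xi^-}}{2Z_\Sigma+Z_\Xi}\;}\tag{17}$$

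with $\theta=2Z_\Sigma/(2Z_\Sigma+Z_\Xi)$. Equations (16) and (17) hold for every $W$ and all $f_0,f_1,f_2$.

### B. Analysis of experiments

Our inputs are the octet moments in nuclear magnetons [16]:

| $p$ | $n$ | $\Lambda$ | $\Sigma^+$ | $\Sigma^-$ | $\Xi^0$ | $\Xi^-$ |
|---|---|---|---|---|---|---|
| 2.793 | −1.913 | −0.613(4) | 2.458(10) | −1.160(25) | −1.250(14) | −0.651(3) |

Neglecting $E2$ amplitudes and recoil factors, the radiative width is

$$\Gamma=\frac{\alpha_{\rm EM}E_\gamma^3}{2M_p^2}\left(\frac{\mu_{BB^*}}{\mu_N}\right)^2 .\tag{18}$$

The prefactor is 22.9 keV for $\Sigma^{*-}$ and 32.4 keV for $\Xi^{*-}$. Reference [5] has the final baryon mass in place of $M_p$, but moments fitted in nuclear magnetons require $M_p$. The SELEX limit $\Gamma<9.5$ keV then means $|\mu_{\Sigma^-\Sigma^{*-}}|<0.64\,\mu_N$ rather than $0.82\,\mu_N$.

CLAS finds $445\pm80$ keV for $\Sigma^{*0}\to\Lambda\gamma$ and $250\pm70$ keV for $\Sigma^{*+}\to\Sigma^+\gamma$ [3].

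### C. Parametrization of transition magnetic moments

The $r$ integrals are polynomial. The norms are

$$\begin{gathered}N_N=\tfrac12\langle y(1+y)\rangle,\quad N_\Lambda=\tfrac32\langle xy\rangle,\quad N_\Sigma=\tfrac16\langle x(2+y)\rangle,\quad N_\Xi=\tfrac12\langle x^2\rangle,\\ N_\Delta=\tfrac14\langle(1+y)(1+y^2)\rangle,\quad N_{\Sigma^*}=\tfrac13\langle x(1+2y+3y^2)\rangle,\quad N_{\Xi^*}=\tfrac12\langle x^2(1+3y)\rangle .\end{gathered}$$

The coefficients of $g$ are

$$\begin{aligned}j_{p,n}&=\tfrac18\langle(3y-1)y(1+y)\pm x^2y\rangle,& j_\Lambda&=\tfrac38\langle(3y-1)xy\rangle,\\ j_{\Sigma^\pm}&=\tfrac1{24}\langle(3y-1)x(2+y)\pm3x^2\rangle,& j_{\Xi^0,\Xi^-}&=\tfrac18\langle(3y-1)x^2\pm x^3\rangle .\end{aligned}$$

The operator $V$ enters through seven numbers:

$$\begin{gathered}L_1=\langle x^2yf_0\rangle,\qquad L_2=\langle x^3f_0\rangle,\qquad G=\langle x^2yf_1\rangle,\\ K_N=\langle y[(12y+x^2)f_1-x^2(1+y)f_2]\rangle,\qquad K_\Sigma=\langle x[(1+5y)f_1-x^2f_2]\rangle,\\ K_\Xi=\langle x^2[(1+y)f_1-x^2f_2]\rangle,\qquad K_\Lambda=\langle xy[(5+y)f_1-x^2f_2]\rangle .\end{gathered}$$

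In terms of these,

$$\begin{aligned}18\,m_{p,n}&=-3L_1\pm K_N,& 18\,t_{p,n}&=\pm(K_N+3G),\\ 18\,m_{\Sigma^\pm}&=-L_1-2L_2\pm K_\Sigma,& 18\,t_{\Sigma^\pm}&=-4L_1-2L_2\pm(K_\Sigma-3G),\\ 18\,m_{\Xi^0,\Xi^-}&=3L_2\mp K_\Xi,& 18\,t_{\Xi^0,\Xi^-}&=3L_2\mp(K_\Xi+6G).\end{aligned}\tag{19}$$

The $\Sigma^0$ values are the averages of the $\Sigma^\pm$ ones.

For the remaining elements put $\phi_a=\xi_{a\uparrow}z_a^*$, so that $\Lambda\propto\phi_s$, $\Sigma^0\propto\phi_d-\phi_u$ and $\Sigma^{*0}\propto\chi_{uds}$. Equation (13) yields

$$\overline{\phi_s^*V\phi_u}=\frac{y_sy_u}{6}\big[(1+y_d)F_d-x_uF_u-x_sF_s\big],\qquad \overline{\phi_s^*n_u\chi_{uds}}=\frac{y_s(y_d+y_uy_s-y_uy_d)}{6\sqrt3}.$$

The other cases follow from $u\leftrightarrow d$, which adds a minus sign in the second expression. We obtain $m_\Lambda=L_1/2$ and

$$\mu_{\Lambda\Sigma^0}=\frac{4K_\Lambda-9g\langle x^2y\rangle}{24\sqrt{3N_\Lambda N_\Sigma}},\qquad \mu_{\Lambda\Sigma^{*0}}=-\frac{\sqrt2\,(K_\Lambda-3G)}{3\sqrt{3N_\Lambda N_{\Sigma^*}}}.\tag{20}$$

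Thus all decuplet–octet transitions involve just one number, $G$, beyond those in the octet matrix elements. The octet moments also obey two exact constraints,

$$3(m_p+m_n)+2m_\Lambda=0,\qquad \sum_{B\in\mathbf 8}m_B=0.\tag{21}$$

**The remainder $H_\delta$.** We include it to first order about the symmetric limit. The mixing coefficients of Ref. [8] are

$$c_{\overline{10}}=-\frac{I_2}{15}\Big(\alpha+\frac\gamma2\Big),\quad c_{27}=-\frac{I_2}{25}\Big(\alpha-\frac\gamma6\Big),\quad a_{27}=-\frac{I_2}{8}\Big(\alpha+\frac{5\gamma}6\Big).$$

For $H_\delta$ they give $c_{27}=0$, $c_{\overline{10}}=\delta\equiv\frac2{15}I_2\,\delta M$ and $a_{27}=\frac{45}{16}\delta$. The $\mathbf{35}$ admixture does not couple to the octet. Define

$$\varepsilon=\frac\delta3\Big(w_1+w_2+\frac{w_3}2\Big),\qquad \zeta=\delta\Big(w_1+\frac{w_2}2\Big)=2\varepsilon+\frac\delta3(X-w_3).$$

The $c_{\overline{10}}$ terms of Refs. [5, 7] add $\varepsilon$ to $\mu_n$ and $\mu_{\Sigma^-}$, $\varepsilon/2$ to $\mu_{\Sigma^0}$, and $-\sqrt3\,\varepsilon/4$ to $\mu_{\Lambda\Sigma^0}$. The $a_{27}$ terms of Ref. [5] add

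$$\frac{\sqrt5}{16}\,\zeta\times\big(5,\;2,\;2\sqrt3,\;1,\;2\big)\quad\text{to}\quad\big(\mu_{N\Delta},\,\mu_{\Sigma\Sigma^*},\,\mu_{\Lambda\Sigma^{*0}},\,\mu_{\Xi^0\Xi^{*0}},\,\mu_{\Xi^-\Xi^{*-}}\big).\tag{22}$$

The exact relations apply once these shifts are subtracted. By Eq. (9), the combined result is complete at first order in $m_s$.

**Linear order.** Here $\kappa$ can be eliminated from Eq. (17) altogether. Put

$$\Phi=\mu_p+\mu_n+2\mu_{\Sigma^-}-\mu_{\Xi^-},\qquad S=\sum_{B\in\mathbf8}\mu_B,$$

and expand $e^{2W}\propto1+\frac23\kappa D_{88}$. Then $N_B=\frac14(1+\frac23\kappa\rho_B)$, with $\rho_B=\frac3{10},\frac1{10},-\frac1{10},-\frac15$ for $N,\Lambda,\Sigma,\Xi$. Also $\sum_Bj_B=\kappa/12$ and $j_p+j_n+2j_{\Sigma^-}-j_{\Xi^-}=\kappa/20$. At zeroth order $Z_B=1/\sqrt{20}$.

Using the SU(3)-symmetric relations among the moments in the terms proportional to $\kappa$, Eqs. (21) and (17) become, for $\delta=0$,

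$$S=\frac\kappa3(g-\mu_p-\mu_n),\qquad \bar\mu=\frac{\sqrt5}{6}\Big[\Phi-\frac\kappa5(g-\mu_p-\mu_n)\Big].$$

The same combination occurs in both, so $\bar\mu=\frac{\sqrt5}{6}(\Phi-\frac35S)$. Restoring $H_\delta$ replaces $\Phi$ by $\Phi-3\varepsilon$ and $S$ by $S-5\varepsilon/2$, and adds $\sqrt5\,\zeta/8$. The parameter $\varepsilon$ cancels. The two forbidden moments coincide at this order [5], so

$$\mu_{\Sigma^-\Sigma^{*-}}=\mu_{\Xi^-\Xi^{*-}}=\frac{\sqrt5}{6}\Phi-\frac{\sqrt5}{10}S+\frac{\sqrt5}{180}I_2(M_\Sigma-M_\Lambda)(X-w_3)+O(m_s^2).\tag{23}$$

This relation holds for the original Hamiltonian (1) with arbitrary $\alpha,\beta,\gamma$.

## IV. Results and Discussion

We use the parametrization of Ref. [5], in MeV:

$$\alpha=336.4-12.9\,\Sigma_{\pi N},\qquad \gamma=-475.94+8.6\,\Sigma_{\pi N},\qquad 1/I_2=608.7-2.9\,\Sigma_{\pi N}.$$

Then $\kappa=0,1,2$ correspond to $\Sigma_{\pi N}=29,55,75$ MeV and $\delta=0.0192,\,0.0224,\,0.0257$. The potential added in Eq. (9) is at most 14 MeV for $\kappa=1$ and 49 MeV for $\kappa=2$. In $\zeta$ we take the symmetric-limit value $X-w_3=-23.6$ [8]. Every integral reduces to $\int_0^1y^ke^{\kappa y}dy$.

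We first keep the operator (2). By Eq. (12),

$$f_1=v_0+v_1x,\qquad f_2=\tau,\qquad f_0=s_0-(v_1+\tau)x .$$

The seven octet moments are linear in six constants, which we fix by unweighted least squares as in Ref. [8].

**Table I.** Fitted constants. The last column is $[\sum_B(\mu_B^{\rm fit}-\mu_B^{\rm exp})^2]^{1/2}$.

| $\kappa$ | $\varepsilon$ | $g$ | $s_0$ | $v_0$ | $v_1$ | $\tau$ | residual |
|---|---|---|---|---|---|---|---|
| 0 | 0.098 | 1.263 | −3.667 | 5.561 | −1.211 | 0.623 | 0.066 |
| 1 | 0.041 | 1.247 | −4.956 | 5.433 | −1.874 | −0.053 | 0.056 |
| 2 | −0.016 | 1.244 | −6.317 | 5.336 | −2.606 | −0.776 | 0.043 |

The first row reproduces the fitted octet moments of Ref. [8], together with its $w_5$ and $w_6$. This checks our formulae against the Clebsch–Gordan calculation. In the linear treatment the residual does not depend on $\Sigma_{\pi N}$. Resummation lowers it by up to 35% with no new parameter.

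**Table II.** Transition moments in units of $\mu_N$.

| $\Sigma_{\pi N}$ [MeV] | $N\Delta$ | $\Lambda\Sigma^0$ | $\Sigma^-\Sigma^{*-}$ | $\Sigma^+\Sigma^{*+}$ | $\Lambda\Sigma^{*0}$ | $\Xi^0\Xi^{*0}$ | $\Xi^-\Xi^{*-}$ |
|---|---|---|---|---|---|---|---|
| 29 | −2.94 | 1.51 | −0.386 | 2.32 | −2.47 | 2.30 | −0.386 |
| 55 | −3.08 | 1.52 | −0.387 | 2.26 | −2.54 | 2.25 | −0.387 |
| 75 | −3.21 | 1.53 | −0.387 | 2.20 | −2.60 | 2.19 | −0.386 |

At $\Sigma_{\pi N}=55$ MeV the forbidden widths are 3.4 keV for $\Sigma^{*-}$ and 4.8 keV for $\Xi^{*-}$. The widths for $\Sigma^{*0}\to\Lambda\gamma$ and $\Sigma^{*+}\to\Sigma^+\gamma$ are 378 and 124 keV. They lie $0.8\sigma$ and $1.8\sigma$ below the CLAS values.

The forbidden moments hardly depend on $\Sigma_{\pi N}$, and Eq. (23) explains why. Its three terms are $-0.294$, $-0.070$ and about $-0.05$. Only the last contains $I_2$, and hence any information on exotic states or on $\Sigma_{\pi N}$.

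The variation $-0.44,\,-0.50,\,-0.59$ tabulated in Ref. [5] is incompatible with Eq. (23). Inserting the constants printed there into the formulae printed there, we obtain $-0.39,\,-0.40,\,-0.40$, in line with our result.

We next drop all assumptions on $f_0,f_1,f_2$. The two constraints (21) determine $g$ and $\varepsilon$ from the measured moments. Equations (17) and (22) then give $\bar\mu$ without a fit. The Cauchy–Schwarz inequality converts it into the bound

$$\Gamma_{\Sigma^{*-}\to\Sigma^-\gamma}+\Gamma_{\Xi^{*-}\to\Xi^-\gamma}\;\ge\;\Gamma_{\min}=\frac{(\bar\mu/\mu_N)^2}{\theta^2/22.9+(1-\theta)^2/32.4}\ {\rm keV}.\tag{24}$$

**Table III.** Results for arbitrary $f_0,f_1,f_2$.

| $\Sigma_{\pi N}$ [MeV] | $g$ | $\varepsilon$ | $\theta$ | $\bar\mu/\mu_N$ | $\Gamma_{\min}$ [keV] |
|---|---|---|---|---|---|
| 29 | 1.038 | 0.125 | 0.667 | −0.406 | 7.2 |
| 55 | 1.053 | 0.083 | 0.685 | −0.405 | 7.0 |
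| 75 | 1.087 | 0.032 | 0.705 | −0.402 | 6.6 |

The experimental errors contribute about $0.01\,\mu_N$ to $\bar\mu$. To test the shape of $W$, we replaced $e^{2y}$ by the quite different weight $y$, which gives nearly the same expectation value of $D_{88}$ in the nucleon. The result is $\bar\mu=-0.37\,\mu_N$.

These spreads show the parameter dependence within the model and are not estimates of its accuracy. We have omitted terms of order $\delta\kappa$ and $\delta^2$, and products of $\delta$ with the $m_s$ corrections to the operator. As in Ref. [5], we have also omitted $m_s$ corrections to operators containing the generators $J_a$, and higher rotational corrections.

## V. Conclusion and summary

Apart from a term fixed by $M_\Sigma-M_\Lambda$, the symmetry breaking of the $\chi$QSM can be completed at order $m_s^2$ so that the collective Hamiltonian factorizes. The exact octet and decuplet states are then the symmetric ones multiplied by $\exp(\kappa D_{88}/3)$. Equations (19) and (20) extend the linear nonexotic results of Ref. [5] to all orders in $\kappa$. The sum rules (16), (17) and (21) also allow arbitrary $m_s$ corrections to the generator-free part of the magnetic operator.

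With the standard operator, both U-spin forbidden moments are $-0.39\,\mu_N$ at all three values of $\Sigma_{\pi N}$ between 29 and 75 MeV. With the general operator, their weighted mean is $-0.40\,\mu_N$, so the two decays cannot both be suppressed. The predicted $\Sigma^{*-}$ width of 3.4 keV would be reached by improving the SELEX limit by a factor of three.

## References

[1] H. J. Lipkin, Phys. Rev. D **7**, 846 (1973).

[2] V. V. Molchanov *et al.* (SELEX), Phys. Lett. B **590**, 161 (2004).

[3] D. Keller *et al.* (CLAS), arXiv:1103.5701; arXiv:1111.5444.

[4] P. Adlarson *et al.*, arXiv:2610.03603.

[5] H.-Ch. Kim, M. Polyakov, M. Praszałowicz, G.-S. Yang and K. Goeke, hep-ph/0503237.

[6] G. S. Adkins and C. R. Nappi, Nucl. Phys. B **249**, 507 (1985).

[7] H.-Ch. Kim, M. Praszałowicz and K. Goeke, Phys. Rev. D **57**, 2859 (1998); H.-Ch. Kim, M. Praszałowicz, M. V. Polyakov and K. Goeke, Phys. Rev. D **58**, 114027 (1998).

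[8] G.-S. Yang, H.-Ch. Kim, M. Praszałowicz and K. Goeke, hep-ph/0410042.

[9] G.-S. Yang and H.-Ch. Kim, arXiv:1809.07489.

[10] J.-Y. Kim and H.-Ch. Kim, arXiv:2002.05980.

[11] H. Yabu and K. Ando, Nucl. Phys. B **301**, 601 (1988).

[12] A. Abada, H. Weigel and H. Reinhardt, hep-ph/9509396; T. Haberichter, H. Reinhardt, N. N. Scoccola and H. Weigel, hep-ph/9610484.

[13] E. Jenkins and A. V. Manohar, Phys. Lett. B **335**, 452 (1994); R. F. Lebed and D. R. Martin, hep-ph/0404160; E. Jenkins, arXiv:1111.2055.

[14] A. V. Manohar, Nucl. Phys. B **248**, 19 (1984).

[15] Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979); E. Witten, J. Diff. Geom. **17**, 661 (1982).

[16] S. Navas *et al.* (Particle Data Group), Phys. Rev. D **110**, 030001 (2024).
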